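# Beyond e/(e−1) in Bilateral Trade with Correlated Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobzinski and Shaulker showed that the buyer-offering mechanism approximates the optimal welfare in bilateral trade within $e/(e-1)\approx1.582$, even for correlated values. We show that this ratio is not optimal. Every joint distribution admits a randomized, Bayesian incentive compatible, ex-post individually rational, strongly budget balanced mechanism with ratio at most $1.56$. We also raise the impossibility bounds to $5/4$ for randomized mechanisms and $1+1/e$ for deterministic ones.

## 1. Model and results

A seller values her item at $s$ and a buyer values it at $b$. The pair $(s,b)$ is drawn from a known distribution $F$ on $[0,\infty)^2$ with $\mathrm{OPT}=\mathbb E\max\{s,b\}<\infty$. A *mechanism* is a pair of Borel functions satisfying
$$0\le x(s,b)\le1,\qquad s\,x(s,b)\le t(s,b)\le b\,x(s,b).\tag{1}$$
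It trades with probability $x$ at price $t/x$, and otherwise no money changes hands. It is therefore individually rational and strongly budget balanced for every realization of the values and of its randomness. It is *deterministic* if $x\in\{0,1\}$.

The mechanism is *Bayesian incentive compatible* (BIC) if
$$\mathbb E[bx(s,b)-t(s,b)\mid b]\ge\mathbb E[bx(s,b')-t(s,b')\mid b],$$
$$\mathbb E[t(s,b)-sx(s,b)\mid s]\ge\mathbb E[t(s',b)-sx(s',b)\mid s]$$
for all $b,b'$ and $s,s'$ in sets of full marginal probability. Its gains from trade are $\mathrm{GFT}=\mathbb E[(b-s)x]$ and its welfare is $\mathbb E s+\mathrm{GFT}$. Its *ratio* is $\mathrm{OPT}$ divided by its welfare.

**Previous results.** Dobzinski and Shaulker [DS24] proved that:

- the buyer-offering mechanism has ratio at most $e/(e-1)$;
- this is optimal among deterministic mechanisms in which one trader has a dominant strategy;
- no deterministic BIC mechanism guarantees a ratio below $1+\frac{\ln2}{2}\approx1.347$.

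They left open both the gap between these bounds and the power of randomization. To my knowledge neither bound has been improved, and $e/(e-1)$ is still the guarantee quoted in [BNS26]. Recent improvements [DS26, LQW26] assume independent values. The best impossibility I know for randomized mechanisms also comes from that setting: the ratio $1/0.88825\ldots\approx1.126$ of Liu, Qin and Wang [LQW26].

**Theorem 1.** *For every $F$ there is a BIC mechanism with welfare at least*
$$\mathbb E\max\{s,\tfrac{25}{39}b\}.$$
*In particular, its ratio is at most $39/25=1.56<e/(e-1)$.*

For finitely supported $F$, the best BIC mechanism solves a linear program, so this guarantee can be achieved in polynomial time.

**Theorem 2.** *Let $\gamma>0$.*

1. *For some $F$, every BIC mechanism has ratio greater than $5/4$.*
2. *For some $F$, every deterministic BIC mechanism has ratio at least $1+1/e-\gamma$, where $1+1/e\approx1.368$.*
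3. *For some $F$, every BIC mechanism in which truth is dominant for the seller has ratio at least $e/(e-1)-\gamma$, even if it is randomized.*

By part 3, any improvement on buyer-offering must give up the seller's dominant strategy.

**The idea.** Each trader submits a density over prices, and offers are generated from a weighted geometric mean of the two densities. The seller receives the best offers up to a quota. The quota protects trades with sellers of very low value. When it does not bind, we add the two traders' first-order conditions. The unknown equilibrium densities then cancel by the AM–GM inequality.

This is a smoothness argument in the sense of [Rou15, ST13], and the buyer's deviation is a reweighting of the density $1/(b-p)$ from [ST13]. The use of local deviations is inspired by Brooks and Du [BD24].

## 2. Two families of densities

Fix
$$\theta=\tfrac9{10},\quad \varepsilon=\tfrac1{10},\quad \alpha=\tfrac{25}{39},\quad A=\tfrac{11}{16},\quad K=\theta^{-\theta}\varepsilon^{-\varepsilon},\quad f(y)=\frac{1+8y}{9y}(1-y)^{-1/10}.$$
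For $0<p<\alpha b$, put $y=p/(\alpha b)$ and define
$$h_b(p)=\frac{(Af(y))^{1/\theta}}{b-p},\qquad \tilde h_b(p)=y\,h_b(p).$$
Both functions are zero for all other $p$.

Let
$$L=\int_0^1\Big(\frac{10+z}{11}\Big)^8dz=\frac{11}9\Big(1-\Big(\frac{10}{11}\Big)^9\Big)<0.704.$$
Define probability densities on $(0,\infty)$ by $g_0(p)=e^{-p}$ and, for $s>0$,
$$g_s(p)=0.99\,\frac{s}{Lp^2}\Big(\frac{10+s/p}{11}\Big)^8\mathbf 1_{p>s}+0.01\,e^{-p}.$$

**Lemma 3.**

(a) *For every $b$, $\ \big(\int\tilde h_b\big)^\theta\le 1/\alpha-1=0.56$.*

(b) *For $0<s<\alpha b$,*
$$K\int_s^{\alpha b}\big((b-p)h_b(p)\big)^\theta\big((p-s)g_s(p)\big)^\varepsilon\,dp\ \ge\ \alpha b-s.$$

*Proof.* (a) For $b>0$ we have $\int\tilde h_b=A^{10/9}I$, where
$$I=\int_0^1\Big(\frac{1+8y}9\Big)^{10/9}\frac{(y(1-y))^{-1/9}}{1.56-y}\,dy
=\frac{\mathrm B(\frac89,\frac89)\,(\frac59)^{10/9}}{1.06}\;\mathbb E\,\frac{(1+0.8Z)^{10/9}}{1-qZ}.$$
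Here $q=25/53$ and $(1+Z)/2\sim\mathrm{Beta}(\frac89,\frac89)$. The odd moments of $Z$ vanish, and
$$\mathbb EZ^2=\tfrac9{25},\qquad \mathbb EZ^4=\tfrac9{25}\cdot\tfrac{27}{43},\qquad \mathbb EZ^6=\tfrac9{25}\cdot\tfrac{27}{43}\cdot\tfrac{45}{61}.$$

Let $T_j=\mathbb E[Z^j/(1-qZ)]$. Expanding in powers of $q$ gives $T_j\ge0$ and $T_j=\mathbb EZ^j+qT_{j+1}$. It also gives
$$T_4\le\mathbb EZ^4+\frac{q^2}{1-q^2}\,\mathbb EZ^6<0.274.$$
Hence $T_2<0.421$, $T_1<0.1986$ and $T_0<1.0937$.

The function $(1+u)^{1/9}$ has negative fourth derivative, so it lies below its cubic Taylor polynomial for $u>-1$. Multiplying by $1+u$,
$$(1+u)^{10/9}\le1+\tfrac{10}9u+\tfrac5{81}u^2-\tfrac{40}{2187}u^3+\tfrac{68}{2187}u^4.$$
Take $u=0.8Z$ and drop the nonpositive $T_3$ term. The expectation in $I$ is then at most
$$T_0+\tfrac89T_1+0.0396\,T_2+0.0128\,T_4<1.291.$$
Since $\mathrm B(\frac89,\frac89)=1.2548\ldots<1.255$ and $(5/9)^{10/9}<0.5205$, we get $I<0.796$. Thus $AI^{9/10}<\frac{11}{16}\cdot0.8144<0.56$.

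(b) For $0<z<1$ define
$$\kappa(z)=\varepsilon z^\varepsilon\int_z^1u^{4/5}(1-u)^{\varepsilon-1}du=(z(1-z))^\varepsilon\;\mathbb E\big(1-(1-z)W\big)^{4/5},$$
where $W$ has density $\varepsilon w^{\varepsilon-1}$ on $(0,1)$ and mean $1/11$. By Jensen's inequality, $\kappa(z)\le\big[z(1-z)(\frac{10+z}{11})^8\big]^\varepsilon$. So for $p>s$,
$$\big((p-s)g_s(p)\big)^\varepsilon\ge(0.99/L)^\varepsilon\,\kappa(s/p).\tag{2}$$

We claim that
$$\int_\rho^1f(y)\,\kappa(\rho/y)\,dy=\Gamma(0.9)\Gamma(1.1)\,(1-\rho)\qquad(0<\rho<1).\tag{3}$$
For $w>0$, Beta integrals give
$$\int_0^1f(y)y^w\,dy=\frac{(w+0.1)\,\Gamma(w)\,\Gamma(0.9)}{\Gamma(w+1.9)},\qquad
\int_0^1\kappa(z)z^{w-1}dz=\frac{\Gamma(1.1)\,\Gamma(w+1.9)}{(w+0.1)\,\Gamma(w+2)}.$$
Their product is $\Gamma(0.9)\Gamma(1.1)/(w(w+1))$. By Fubini's theorem, this product is the integral of the left side of (3) against $\rho^{w-1}$. The two sides of (3) are thus continuous integrable functions on $(0,1)$ with the same moments, so they are equal.

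Substitute $p=\alpha by$ and $\rho=s/(\alpha b)$. By (2) and (3), the left side of (b) is at least $\alpha b-s$ times
$$A\cdot K\cdot\Gamma(0.9)\Gamma(1.1)\cdot(0.99/L)^{1/10}>0.6875\cdot1.384\cdot1.0166\cdot1.0346>1.\qquad\blacksquare$$

## 3. The mechanism for finite type spaces

We first prove a stronger statement for finite type spaces. Different types may share a value, and a trader who misreports may walk away after seeing the outcome.

**Proposition 4.** *Let buyer types $i$ and seller types $j$ range over finite sets, with values $b_i,s_j\ge0$ and any joint distribution. There are $x(i,j)\in[0,1]$ and $t(i,j)$ with $s_jx\le t\le b_ix$ such that*
$$\mathbb E[(b_i-s_j)x]\ge\mathbb E(\alpha b_i-s_j)^+.$$
*Moreover, for all types $i,j$ of positive probability and all reports $i',j'$,*
$$\begin{aligned}
\mathbb E[(b_ix(i',j)-t(i',j))^+\mid i]&\le\mathbb E[b_ix(i,j)-t(i,j)\mid i],\\
\mathbb E[(t(i,j')-s_jx(i,j'))^+\mid j]&\le\mathbb E[t(i,j)-s_jx(i,j)\mid j].
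\end{aligned}\tag{4}$$

### 3.1 An auxiliary game

Let $\mathcal B$ be the set of buyer values. A buyer of value $b$ chooses a pair of functions $a=(D,\tilde D)$ from
$$\mathcal A_b=\mathrm{conv}\big\{(h_v\mathbf 1_{(0,c]},\ \tilde h_v\mathbf 1_{(0,c]}):\ v,c\in\mathcal B,\ c\le b\big\}.$$
Note that $\tilde D\le D$ and $(h_b,\tilde h_b)\in\mathcal A_b$. Every seller type chooses $S$ from the same set, the convex hull of all the $g_{s_j}$.

The *offer measure* is $m(p)\,dp$ together with an atom of infinite mass at price $0$. The density $m$ and the *quota* $k$ are
$$m=D^\theta S^\varepsilon,\qquad k=\alpha\Big(1+\int\tilde D^\theta S^\varepsilon\Big).$$
By Hölder's inequality and Lemma 3(a), $\alpha\le k\le1$.

For a seller of value $s$, let $Q\in[0,\infty]$ be the offer mass in $[s,\infty)$. The *accepted measure* $\nu$ is the highest-priced part of these offers, of total mass $x=\min\{k,Q\}$. The payment is $t=\int p\,d\nu$. The payoffs are
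$$V(a,S)=\int(p-s)\,d\nu,\qquad U_b(a,S)=\int(b-p)\,d\nu=(b-s)x-V(a,S).$$
If $a\in\mathcal A_b$, then $\nu$ is supported on $[s,b]$, so $sx\le t\le bx$.

For $\pi\ge s$ define
$$\Phi(\pi)=(\pi-s)k+\int(p-\pi)^+m(p)\,dp.$$
This is finite because $p\,h_v(p)^\theta$ is integrable and $S$ is bounded. Every submeasure $\nu'$ of the offers with mass at most $k$ satisfies
$$\int(p-s)\,d\nu'\le\Phi(\pi).\tag{5}$$
Equality holds when $\nu'=\nu$ and $\pi$ is the *cutoff*. The cutoff is $s$ if $\int_s^\infty m\le k$, and otherwise it is the solution of $\int_\pi^\infty m=k$. Hence
$$V=\min_{\pi\ge s}\Phi(\pi).\tag{6}$$
The cutoff is the unique minimizer. Indeed, $\Phi'(\pi)=k-\int_\pi^\infty m$ with $k>0$, and $\{m>0\}$ is empty or an interval with left endpoint $0$.

By dominated convergence and (6), the quantities $k,x,V,U_b$ are continuous in the mixture coefficients of $a$ and $S$. So is $Q$ when $s>0$.

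**Lemma 5.**

(a) *If the outcome of $(a,S)$ is computed using $s'$ in place of $s$, a seller of value $s$ gets at most $V(a,S)$. Also, $V(a,S)\ge0$.*

(b) *Let $a$ be an action of any buyer type, and let $a^b\in\mathcal A_b$ be its truncation to $(0,b]$. Then $U_b(a^b,S)\ge U_b(a,S)^+$ for every $S$ and $s$.*

*Proof.* Part (a) follows from (5) and (6).

For (b), we have $U_b(a^b,S)\ge0$ because all remaining prices are at most $b$. If $\nu$ has no mass below $b$, then $U_b(a,S)\le0$ and we are done.

Otherwise $\nu$ contains all offers above $b$, whose mass is $w=\int_b^\infty m$. Truncation lowers $Q$ by $w$. It lowers $k$ by at most $w$, since $\tilde D\le D$. So $x$ falls by at most $w$, and the new accepted measure contains the restriction of $\nu$ to $[s,b]$. Therefore
$$U_b(a^b,S)\ge\int_{[s,b]}(b-p)\,d\nu\ge U_b(a,S).\qquad\blacksquare$$

### 3.2 The key inequality

Fix values $b,s$ and actions $a\in\mathcal A_b$ and $S$. For $0<\eta<1$ consider the deviations
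$$a_\eta=(1-\eta)a+\eta\,(h_b,\tilde h_b),\qquad S_\eta=(1-\eta)S+\eta\,g_s.$$
Put $\lambda=(1-\eta)^\theta$ and $\mu=(1-\eta)^\varepsilon$, and define
$$\Delta_B=\frac{U_b(a_\eta,S)-\lambda U_b(a,S)}{\theta\eta},\qquad
\Delta_S=\frac{V(a,S_\eta)-\mu V(a,S)}{\varepsilon\eta}.$$

**Lemma 6.** *We have $\Delta_B,\Delta_S\ge0$ and $\ \liminf_{\eta\to0}(\Delta_B+\Delta_S)\ge(\alpha b-s)^+$.*

*Proof.* If $s\ge b$, all payoffs vanish. Assume $s<b$, so that all cutoffs lie in $[s,b]$. Unmarked quantities refer to $(a,S)$, and $\pi$ denotes its cutoff. Superscripts $B$ and $S$ refer to $(a_\eta,S)$ and $(a,S_\eta)$.

*Offers and quotas.* We have $m^B=\lambda m+d_B$ and $m^S=\mu m+d_S$, where
$$d_B=\big[((1-\eta)D+\eta h_b)^\theta-((1-\eta)D)^\theta\big]S^\varepsilon\ge0,$$
$$d_S=D^\theta\big[((1-\eta)S+\eta g_s)^\varepsilon-((1-\eta)S)^\varepsilon\big]\ge0.$$
The function $(u+v)^\theta-u^\theta$ decreases in $u$, is concave in $v$, and vanishes at $v=0$. Also $\tilde D\le D$, and $\tilde h_b=yh_b$ with $y=p/(\alpha b)\le1$ wherever $h_b>0$. So the corresponding increment of $\tilde D^\theta S^\varepsilon$ is at least $y\,d_B$. Using $1-\lambda\ge\theta\eta$ and $1-\mu\ge\varepsilon\eta$, we obtain
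$$k^B\ge\lambda k+\alpha\theta\eta+\int\frac pb\,d_B,\qquad k^S\ge\mu k+\alpha\varepsilon\eta.\tag{7}$$

*The seller.* By (6) and (7),
$$V^S=\Phi^S(\pi^S)\ge\mu\Phi(\pi^S)+\alpha\varepsilon\eta(\pi^S-s)+\int(p-\pi^S)^+d_S.$$
Since $\Phi(\pi^S)\ge V$,
$$\Delta_S\ge\alpha(\pi^S-s)+\int(p-\pi^S)^+\frac{d_S}{\varepsilon\eta}\ \ge0.\tag{8}$$
As $\eta\to0$, $\Phi^S\to\Phi$ uniformly on $[s,b]$. Uniqueness of the minimizer gives $\pi^S\to\pi$.

*The buyer, case 1: $Q^B\ge k^B$.* Here $x^B=k^B$. Using $V^B\le\Phi^B(\pi)$ and (7),
$$\begin{aligned}
U_b^B&\ge(b-\pi)k^B-\int(p-\pi)^+m^B\\
&\ge\lambda\big[(b-s)k-V\big]+\alpha\theta\eta(b-\pi)+\int\Big[(b-\pi)\frac pb-(p-\pi)^+\Big]d_B.
\end{aligned}$$
The first bracket is at least $U_b$, and the last bracket is nonnegative for $p\le b$. So $\Delta_B\ge\alpha(b-\pi)\ge0$. Together with (8), this gives
$$\Delta_B+\Delta_S\ge\alpha(b-s)+\alpha(\pi^S-\pi).$$
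The right side tends to $\alpha(b-s)\ge(\alpha b-s)^+$.

*The buyer, case 2: $Q^B<k^B$.* Here $s>0$ and all offers above $s$ are accepted. Since $U_b\le\int_s^b(b-p)m$,
$$\Delta_B\ge\int_s^b(b-p)\frac{d_B}{\theta\eta}\ \ge0.$$
Suppose this case occurs along a sequence $\eta\to0$. By continuity $Q\le k$, so $\pi=s$ and $\pi^S\to s$. We may assume $s<\alpha b$. By (8) and Fatou's lemma, along this sequence
$$\liminf(\Delta_B+\Delta_S)\ge\int_s^{\alpha b}\Big[(b-p)h_b\Big(\frac SD\Big)^\varepsilon+(p-s)g_s\Big(\frac DS\Big)^\theta\Big]dp.$$
Here $S>0$ everywhere, and the integrand is $+\infty$ where $D=0$.

Apply the weighted AM–GM inequality $X+Y\ge KX^\theta Y^\varepsilon$ to the integrand. The powers of $S/D$ cancel, and Lemma 3(b) bounds the integral below by $\alpha b-s$.

Every sequence $\eta\to0$ has a subsequence lying in one of the two cases, which proves the lemma. $\blacksquare$

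### 3.3 Proof of Proposition 4

Treat each type of positive probability as a separate player who maximizes its conditional expected payoff. There are finitely many players, the action sets are compact metric spaces, and payoffs are continuous. By Glicksberg's theorem [Gli52], such a game has a mixed Nash equilibrium. Give each null type an arbitrary feasible action. Let $(x,t)(i,j)$ be the expected outcome when $i$ and $j$ play their strategies. Then $0\le x\le1$ and $s_jx\le t\le b_ix$.

Buyer $i$ can draw an action of $i'$ and truncate it at $b_i$. Seller $j$ can draw an action of $j'$. Neither deviation is profitable in equilibrium. Lemma 5 and the convexity of $(\cdot)^+$ therefore give (4).

The deviations $a\mapsto a_\eta$ and $S\mapsto S_\eta$ are not profitable either. Taking expectations over types and equilibrium actions,
$$\mathbb E[\Delta_B+\Delta_S]\le\frac{1-\lambda}{\theta\eta}\,\mathbb E\,U_{b_i}+\frac{1-\mu}{\varepsilon\eta}\,\mathbb E\,V.$$
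As $\eta\to0$, the right side tends to $\mathbb E[U_{b_i}+V]=\mathbb E[(b_i-s_j)x]$. By Lemma 6 and Fatou's lemma, the left side has limit inferior at least $\mathbb E(\alpha b_i-s_j)^+$. $\blacksquare$

## 4. Arbitrary distributions: proof of Theorem 1

Put $G_*=\mathbb E(\alpha b-s)^+$. We need a BIC mechanism with $\mathrm{GFT}\ge G_*$. Proposition 4 gives one when $F$ has finite support. In general, rounding alone does not suffice, because nearby values can carry very different beliefs. We use a minimax argument in the spirit of Hart and Schmeidler [HS89].

For a mechanism $M=(x,t)$ define the regrets
$$r_B(b,b')=\mathbb E\big[(bx(s,b')-t(s,b'))^+-(bx(s,b)-t(s,b))\mid b\big],$$
$$r_S(s,s')=\mathbb E\big[(t(s',b)-sx(s',b))^+-(t(s,b)-sx(s,b))\mid s\big].$$
Each of the four payoffs here lies in $[0,b]$, and $b$ is integrable. This justifies the uses of dominated convergence below.

For Markov kernels $P,P'$ on $[0,\infty]$, let
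$$R(M;P,P')=\mathbb E[r_B(b,b')+r_S(s,s')],\qquad b'\sim P(b),\ s'\sim P'(s).$$
Let $\mathcal C_\gamma$ be the convex set of continuous, compactly supported mechanisms with $\mathrm{GFT}\ge G_*-\gamma$. We extend them by zero to $[0,\infty]^2$.

**Step 1. For all $P,P'$ and $\gamma>0$, some $M\in\mathcal C_\gamma$ has $R(M;P,P')\le\gamma$.**

For a positive integer $N$, round values by
$$\underline b=\min\{N,\lfloor Nb\rfloor/N\},\qquad \overline s=\min\{N+1,\lceil Ns\rceil/N\}.$$
Given a report $b$, run the Markov chain $b_0=b,b_1,b_2,\dots$ with kernel $P$, and draw $\ell$ uniformly from $\{0,\dots,N^2-1\}$. Form the type $i=(\underline b_0,\dots,\underline b_\ell)$, whose value is $\underline b_0$. Form a seller type $j$ of value $\overline s$ in the same way, using $P'$ and independent randomness.

Apply Proposition 4 to the resulting law of $(i,j)$, with all rounded sequences of length at most $N^2$ as types. Let $M_N(s,b)$ be the expected outcome. Whenever trade has positive probability, $s\le\overline s\le\underline b\le b$. So $M_N$ satisfies (1), its truthful payoffs are at least those computed with rounded values, and
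$$\mathrm{GFT}(M_N)\ge\mathbb E(\alpha\underline b-\overline s)^+\longrightarrow G_*.$$

Reporting $b_1\sim P(b)$ produces the type $(\underline b_1,\dots,\underline b_{\ell+1})$. Replacing the buyer's true value by $\underline b$ lowers his expected deviation payoff by at most $\mathbb E(b-\underline b)$. The rounded payoff is at most $N$, so the event $\ell+1=N^2$ contributes at most $1/N$.

The remaining lengths $\ell+1\in\{1,\dots,N^2-1\}$ reproduce exactly the finite-type deviation "delete the first coordinate", applied to types with at least two coordinates. By Jensen's inequality and (4),
$$\mathbb E\,r_B\le\mathbb E(b-\underline b)+1/N.$$
The same argument with $\overline s\le s+1/N$ gives $\mathbb E\,r_S\le2/N$. Choose $N$ so that the welfare loss and the total regret are both below $\gamma/2$.

It remains to make the mechanism continuous. Set it to zero outside $\Omega=\{0\le s<b<\infty\}$. This preserves truthful payoffs and does not increase regrets. On $\Omega$ write $t=x\cdot(s+y(b-s))$ with $y\in[0,1]$ Borel.

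Approximate $x$ and $y$ by continuous, compactly supported functions $\Omega\to[0,1]$, almost everywhere for the sum of the laws of $(s,b)$, $(s,b')$ and $(s',b)$. Dominated convergence completes Step 1.

**Step 2. For every $\gamma>0$, some $M\in\mathcal C_\gamma$ satisfies**
$$\mathbb E\max_{b'}r_B(b,b')+\mathbb E\max_{s'}r_S(s,s')\le2\gamma.\tag{9}$$

Identify each kernel with the joint law of the true value and the report. These are the laws on $[0,\infty]^2$ with a fixed first marginal, and they form a weakly compact convex set.

For $M\in\mathcal C_\gamma$, the functional $R$ is affine in these laws. It is also continuous in them. Indeed, $b\mapsto r_B(b,\cdot)$ is an integrable map into $C[0,\infty]$, so it can be approximated in $L^1$ by continuous maps. The same holds for $r_S$. Finally, $R$ is convex in $M$.

Fan's minimax theorem [Fan53] applies to a function that is concave and continuous on a compact convex set and convex in its other argument. With Step 1, it gives
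$$\inf_{M\in\mathcal C_\gamma}\max_{P,P'}R=\max_{P,P'}\inf_{M\in\mathcal C_\gamma}R\le\gamma.$$
Choosing near-optimal reports from a countable dense set shows that $\max_{P,P'}R$ equals the left side of (9). This proves Step 2.

**Step 3. Exact incentive compatibility.**

Take $M_n=(x_n,t_n)$ from Step 2 with $\gamma=2^{-n}$. The sequence $(x_n,t_n/(1+b))$ is bounded in $L^2(F)$. By weak compactness and Mazur's lemma, we may replace $M_n$ by a convex combination of $M_n,M_{n+1},\dots$ so that it converges $F$-almost everywhere. Convexity preserves both (9) and the bound on GFT.

Define $(x,t)$ to be the limit wherever $(x_n,t_n)$ converges, and zero elsewhere. This is a Borel mechanism with $\mathrm{GFT}\ge G_*$.

The maximal regrets in (9) are nonnegative and have summable expectations. So for almost every $b$, the maximal regret under $M_n$ tends to zero. For almost every $b$, the truthful conditional payoff also converges to that of $(x,t)$. At every point $(s,b')$,
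$$\big(bx(s,b')-t(s,b')\big)^+\le\liminf_n\big(bx_n(s,b')-t_n(s,b')\big)^+.$$
Fatou's lemma now gives $r_B(b,b')\le0$ for almost every $b$ and all $b'$ simultaneously. The seller's case is identical.

The mechanism is therefore BIC, and its welfare is at least $\mathbb Es+G_*=\mathbb E\max\{s,\alpha b\}$. $\blacksquare$

## 5. Impossibility results: proof of Theorem 2

We describe priors by finite unnormalized measures. Scaling affects neither incentives nor ratios.

### Part 1

We take a pair of power laws of the kind that is extremal for independent values in [LQW26], and correlate them by truncation. Let $\beta=3/5$. Define a measure $\sigma$ on $[0,4/5]$ and a measure $\tau$ on $[\delta,1]$ by
$$\sigma([0,s])=(1-s)^{-\beta},\qquad \tau([b,1])=b^{-\beta}.$$
They have unit atoms at $s=0$ and $b=1$. Let $F$ be $\sigma\otimes\tau$ restricted to $\{s\le4b/5\}$.

Fix a BIC mechanism. Let $X(b)$ and $U(b)$ be the integrals of $x$ and $bx-t$ against $\sigma$ over $s\le4b/5$. Let $Y(s)$ and $V(s)$ be the integrals of $x$ and $t-sx$ against $\tau$ over $b\ge5s/4$.

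By (1), a buyer who underreports has nonnegative payoff against every seller. So BIC gives $U(b)\ge U(b')+(b-b')X(b')$ for $b'<b$, and hence $U(b)\ge\int_\delta^bX$. Likewise $V(s)\ge\int_s^{4/5}Y$. Integrating as in [MS83],
$$\beta\,\mathrm{GFT}=\beta\Big(\int U\,d\tau+\int V\,d\sigma\Big)\ge\int x\,\big[b\,\mathbf 1_{b<1}+(1-s)\mathbf 1_{s>0}\big]\,dF\ge\mathrm{GFT}-1.$$
The last step holds because the bracket is at least $b-s$ except at $(0,1)$, which has mass $1$. Thus $\mathrm{GFT}\le5/2$.

A ratio of at most $5/4$ would require $\mathrm{GFT}\ge\int(\frac45b-s)\,dF$. As $\delta\to0$, this integral tends to
$$\int_0^{4/5}(1-y)^{-3/5}\Big(\frac{5y}4\Big)^{-3/5}dy=\frac45\sum_{n\ge0}\frac{(3/5)_n}{n!}\,\frac{(4/5)^n}{n+2/5},$$
where $(\cdot)_n$ is the rising factorial. The terms with $n\le12$ sum to more than $3.126$, so the limit exceeds $5/2$. A sufficiently small $\delta$ proves part 1.

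### A distribution for parts 2 and 3

We perturb the equal-profit distribution of [DS24]. For $0<\beta<1$, let
$$H(r)=\min\{1,(e(1-r))^{-\beta}\}$$
be a distribution function on $[0,1]$. It has an atom $q=e^{-\beta}$ at $0$. Let $\bar r$ be its mean. As $\beta\to1$,
$$q+\bar r\to\tfrac1e+\big(1-\tfrac2e\big)=1-\tfrac1e.\tag{10}$$
In both parts we first let $n\to\infty$ and $\delta\to0$, and then let $\beta\to1$.

### Part 2

Give mass $1$ to $b=1$ with $s\sim H$. For $i=1,\dots,n$, give mass $\delta^{-i}/(en)$ to the point $(s,b)=(0,\delta^i)$. Call these latter buyers *low*. Then $\mathrm{OPT}=1+1/e$.

Fix a deterministic BIC mechanism. If no low buyer trades, its welfare is at most $1$. Suppose instead that some low buyer trades.

Low buyers know that $s=0$, so all who trade pay the same price, which is at most the least of their values. Their total payment is therefore at most $\xi=1/(en(1-\delta))$.

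Sellers with $s>0$ know that $b=1$, so all who trade receive a common price $P\in[0,1]$ and have $s\le P$. Put $P=0$ if none trades. The seller with $s=0$ can imitate them, so $q\,t(0,1)+\xi\ge qP$.

The buyer with $b=1$ can imitate a trading low buyer. His payoff $U$ therefore satisfies
$$q(1-\delta)\le U\le q(1-t(0,1))+(H(P)-q)(1-P)\le q(1-P)^{1-\beta}+\xi.$$
Hence $P\to0$, uniformly over mechanisms. The welfare is at most $1/e+\bar r+H(P)$, which tends to $1$ by (10). This proves part 2.

### Part 3

For $i=1,\dots,n$, give mass $\delta^i$ to $b_i=\delta^{-i}$, with $s=rb_i$ and $r\sim H$. Then $\mathrm{OPT}=n$. Write $x_i(r)=x(rb_i,b_i)$. Let $G_i$ and $U_i$ be the conditional gains from trade and the buyer's conditional payoff, both divided by $b_i$.

Since truth is dominant for the seller, her normalized payoff at $r$ is at least $\int_r^{1-1/e}x_i$. Using $H'=\beta H/(1-r)$ on $(0,1-1/e)$,
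$$G_i-U_i\ge\int_0^{1-1/e}x_i(r)H(r)\,dr=\frac{G_i-q\,x_i(0)}\beta.$$
Thus $(1-\beta)G_i\le q\,x_i(0)-\beta U_i$.

For $i\ge2$ the buyer can report $b_{i-1}$, so $U_i\ge q(1-\delta)x_{i-1}(0)$. Also $U_1\ge0$. Summing over $i$,
$$(1-\beta)\sum_iG_i\le q\big[1+n(1-\beta+\delta)\big].$$
The welfare is therefore at most $n(\bar r+q+o(1))$, and (10) proves part 3. $\blacksquare$

## 6. What remains open

The optimal ratio for correlated values now lies in $(5/4,\,1.56]$ for randomized BIC mechanisms, and in $[1+1/e,\ e/(e-1)]$ for deterministic ones. I have not determined either constant, and the parameters in Section 2 are not fully optimized. Whether a deterministic mechanism can beat $e/(e-1)$ remains open.
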